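# On UrKP and the Miura Maps to KP

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all Miura maps to the KP equation, of any order and with integrations in $x$ allowed. Up to solving ordinary differential equations in $x$ there are six: the identity, two maps from the modified KP equation, and three from UrKP. We then extend the symmetry explanation of Depireux and Schiff to a Galois correspondence, and prove that their two dimensional Schwarzian derivative generates all invariants of the UrKP symmetry.

**Résumé**

Nous déterminons toutes les transformations de Miura vers l'équation de KP. À des équations différentielles ordinaires en $x$ près, il y en a six. Nous établissons ensuite une correspondance de Galois pour UrKP, ainsi que l'unicité de la dérivée schwarzienne de Depireux et Schiff.

## 1. Introduction

Wilson [1] traced the Miura map to a symmetry. The UrKdV equation is Möbius invariant, and the KdV and MKdV fields are the invariants of the full group and of a subgroup. Depireux and Schiff [2] carried this over to the KP equation
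$$u_t=\tfrac14u_{xxx}-\tfrac32uu_x+\tfrac34v_y,\qquad v_x=u_y. \tag{1}$$
Solutions of (1) are obtained from solutions of MKP,
$$j_t=\tfrac14j_{xxx}-\tfrac38j^2j_x+\tfrac34(\partial_x^{-1}j_{yy}-j_x\partial_x^{-1}j_y), \tag{2}$$
by Konopelchenko's map [3]
$$u=-\tfrac12\left(j_x-\tfrac12j^2-\partial_x^{-1}j_y\right). \tag{3}$$
Above MKP lies the UrKP, or singularity manifold [4], equation
$$q_t=\tfrac14q_{xxx}+\frac{3(q_y^2-q_{xx}^2)}{8q_x}+\tfrac34q_x\,\partial_x^{-1}\left(\frac{q_y}{q_x}\right)_y, \tag{4}$$
with $j=(q_{xx}-q_y)/q_x$. In [2] an infinite dimensional symmetry of (4) was found, with $u$ as an invariant. Two problems were left open: the uniqueness of this invariant, and the construction of invariants for a general part of the symmetry. Bogdanov and Konopelchenko [5] later described the same tower and its dual, for the whole hierarchy, by Combescure transformations.

These papers explain particular Miura maps, and one may ask whether there are others. For KdV the answer is known. Drinfeld and Sokolov [6] built Miura maps from homogeneous spaces. Igonin [7], extending a result of Khabirov, described all of them by actions of the Wahlquist–Estabrook algebra and showed that their order is at most three. That method needs the fibres of the map to be finite dimensional. For KP the fibres depend on arbitrary functions, and we know of no classification. Our main purpose is to give one.

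We work in a differentially closed field $\mathcal U\supset\mathbb C$ with commuting derivations $\partial=\partial_x,\partial_y,\partial_t$. Thus a finite system of equations and inequations that is solvable in an extension of $\mathcal U$ is solvable in $\mathcal U$. We use the following terms.

- $\langle f_1,\dots,f_r\rangle$ is the field generated over $\mathbb C$ by the $f_i$ and their $x,y$ derivatives.
- $f$ is *free* if its $x,y$ derivatives are algebraically independent over $\mathbb C$.
- $f$ is *$x$-algebraic* over a field if it satisfies a nontrivial polynomial ordinary differential equation in $x$ over that field. Elements are *$x$-independent* over a field if all their $x$-derivatives are algebraically independent over it.
- $[f_1,\dots,f_r]$ is the field of all elements that are $x$-algebraic over $\langle f_1,\dots,f_r\rangle$. It is stable under $\partial_x,\partial_y$, and under $\partial_t$ if it contains the $f_{i,t}$.

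A *Miura map to KP* is a pair $(w,u)$ such that $w$ is free, $w_t$ and $u$ lie in $[w]$, and $u$ solves (1) and is not $x$-algebraic over $\mathbb C$. So $w$ is the general solution of a scalar evolution equation. Both the equation and the substitution may involve $x,y,t$, algebraic, exponential or elliptic functions, and any number of nested integrations $\partial_x^{-1}$, as in the quasi-local functions of [8].

The *order* $N$ of the map is the maximal number of elements of $[w]$ that are $x$-independent over $\langle u\rangle$. For an explicit substitution it is the order in $y$. Two maps $(w,u)$ and $(\tilde w,u)$ are *equivalent* if $[w]=[\tilde w]$. For example, an equation is equivalent to its potential form.

Eigenfunctions $\psi$ and adjoint eigenfunctions $\chi$ are the solutions of
$$\psi_y=B\psi,\quad\psi_t=A\psi;\qquad\chi_y=-B\chi,\quad\chi_t=-A^*\chi, \tag{5}$$
where $B=\partial^2-u$ and $A=\partial^3-\frac32u\partial-\frac34(u_x+v)$.

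**Theorem 1.** *Every Miura map to KP has order $N\le2$, and*
$$[w]=[u,\psi_1,\dots,\psi_n,\chi_1,\dots,\chi_m],\qquad n+m=N, \tag{6}$$
*for some linearly independent eigenfunctions $\psi_i$ and linearly independent adjoint eigenfunctions $\chi_j$. The pair $(n,m)$ is determined by the map. Hence the map is equivalent to exactly one of the following.*

| $(n,m)$ | variable | equation |
|---|---|---|
| $(0,0)$ | $u$ | KP |
| $(1,0)$ | $j=-2\psi_x/\psi$ | MKP |
| $(0,1)$ | $j=2\chi_x/\chi$ | MKP |
| $(2,0)$ | $q=\psi_2/\psi_1$ | UrKP |
| $(1,1)$ | $q$, with $q_x=\psi\chi$, $q_y=\psi_x\chi-\psi\chi_x$ | UrKP |
| $(0,2)$ | $q=\chi_2/\chi_1$ | UrKP |

The six maps themselves are known [2,3,5]. What is new is that the list is complete. In section 2 we show that eigenfunctions satisfy no hidden relations, and in section 3 we prove Theorem 1. In section 4 we solve the two problems of [2].

## 2. Eigenfunction Formalism

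Let $F\supset\mathbb C$ be a differential field. Let $T$ be the skew field of fractions of $F[\partial]$, and put $R=T[\partial_y]$. We linearize by means of Kähler differentials [9], setting
$$\Omega=T\otimes_{F[\partial]}\Omega_{F/\mathbb C}.$$
This is a left $R$-module, and $d:F\to\Omega$ commutes with the derivations. The usual criterion for algebraic independence, applied to $x$-derivatives, shows that elements $f_i$ are $x$-independent over a differential subfield $L$ if and only if the $df_i$ are linearly independent over $T$ modulo $T\,dL$. In particular $u$ is free exactly when the $\partial_y^kdu$ are independent over $T$.

Solutions of $\psi_y=B\psi$ have nonzero Wronskian in $x$ exactly when they are linearly independent over the elements killed by $\partial_x$ and $\partial_y$. To see this, apply $\partial_y-B$ to a shortest relation with $x$-constant coefficients, one of them equal to 1. The same holds for $\chi$. For solutions of all of (5), the same argument gives independence over the constants.

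**Lemma 1.** *Let $u$ be free. Let $\psi_1,\dots,\psi_n$ solve $\psi_y=B\psi$ and let $\chi_1,\dots,\chi_m$ solve $\chi_y=-B\chi$, each family having nonzero Wronskian. Then these $n+m$ functions are $x$-independent over $\langle u\rangle$, and so over any $x$-algebraic extension of it.*

*Proof.* Take a row $p=(P_i,Q_j)\in T^{n+m}$ and an operator $D=\sum a_k\partial^k$ with coefficients $a_k\in\Omega$. Put $D\psi=\sum\psi^{(k)}a_k$ and $D^*\chi=\sum(-\partial)^k(\chi a_k)$, and define
$$\begin{aligned}\pi(p)&=\sum P_i\,d\psi_i+\sum Q_j\,d\chi_j,\\ p'&=(P_{i,y}+P_iB,\ Q_{j,y}-Q_jB),\\ (p|D)&=\sum P_i(D\psi_i)-\sum Q_j(D^*\chi_j).\end{aligned} \tag{7}$$
The $y$-equations in (5) and their linearizations give
$$\partial_y\pi(p)=\pi(p')-(p|du),\qquad\partial_y(p|D)=(p'|D)+(p|D_y+DB-BD). \tag{8}$$

Say that $p$ has *depth* $k$ if $(p|D)=0$ for all $D$ of order less than $k$. Depth 1 is equivalent to $(p|du)=0$. For $D=a\partial^{k-1}$ the operator $D_y+DB-BD$ has leading term $-2(\partial a)\partial^k$, and $\partial$ is invertible on $\Omega$. So (8) implies:

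(∗) if $p$ and $p'$ have depth $k\ge1$, then $p$ has depth $k+1$.

A row of every depth is zero. Indeed, let $C\in F[\partial]$ be the monic operator of order $n$ that kills the $\psi_i$. Taking $D=\partial^l\circ du\circ C$ gives $\sum_jQ_jC^*\chi_j^{(l)}=0$ in $T$ for all $l$. The Wronskian matrix is invertible, so all $Q_j=0$. Then $D=du\,\partial^l$ gives $\sum_iP_i\psi_i^{(l)}=0$, so all $P_i=0$.

Let $\Omega_0$ be the image of $\pi$. By (8), $\partial_y\Omega_0\subset\Omega_0+T\,du$. If $\Omega_0$ contained a nonzero element of $R\,du$, it would therefore contain such elements of every higher degree in $\partial_y$. This is impossible, since $\Omega_0$ is finite dimensional over $T$. So $\Omega_0\cap R\,du=0$.

It now follows from (8) that if $\pi(p)=0$, then $p$ has depth 1 and $\pi(p')=0$. By (∗) and induction, every element of $\ker\pi$ has every depth. Hence $\pi$ is injective, and the $d\psi_i,d\chi_j$ are independent modulo $R\,du$. ∎

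## 3. Classification of the Miura Maps

Let $(w,u)$ be a Miura map and take $F=[w]$. Then $\Omega$ is a free $R$-module with generator $dw$. Since $du\ne0$, $u$ is free. After multiplying $dw$ by an element of $T$ we have a generator $\omega$ with
$$du=\Phi\omega,\qquad\partial_t\omega=\tilde K\omega, \tag{9}$$
where $\Phi,\tilde K\in R$ and $\Phi$ is monic in $\partial_y$. The degree of $\Phi$ is $\dim_T\Omega/R\,du=N$.

The linearization of (1) is $\partial_t\,du=K\,du$, with
$$K=K_0-\tfrac32\partial\circ u,\qquad K_0=\tfrac14\partial^3+\tfrac34\partial^{-1}\partial_y^2.$$
Therefore
$$\Phi_t=K\Phi-\Phi\tilde K. \tag{10}$$
Comparing top degrees shows that $\tilde K=\frac34\partial^{-1}\partial_y^2+{}$terms of lower degree in $\partial_y$.

We shall linearize (10) once more, which restricts the symbol of $\Phi$ severely. The mechanism is the three wave resonance of KP, whose degenerate form was studied by Zakharov and Schulman [10]. The eigenfunctions will then be read off from the symbol.

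### Symbols and weights

Expand elements of $T$ as pseudodifferential operators with coefficients on the left, and write $\lambda,\zeta$ for $\partial,\partial_y$. This embeds $R$ in $\mathcal A=F((\lambda^{-1}))[\zeta]$, with the product
$$P\circ Q=\sum_{i,j\ge0}\frac1{i!\,j!}\,(\partial_\lambda^i\partial_\zeta^jP)(\partial_x^i\partial_y^jQ). \tag{11}$$

Put $\tau=\partial^{-1}\partial_y$, so that $\Omega=\bigoplus_eT\tau^e\omega$. Let $\mathcal M$ consist of the series in $\Omega((\lambda^{-1}))[\zeta]$ whose coefficients have bounded degree in $\tau$. Formula (11) makes $\mathcal M$ an $\mathcal A$-bimodule.

If $P\in R$, all coefficients of its symbol are rational functions of finitely many elements of $F$ and their $x$-derivatives. So the coefficientwise differential $dP$ lies in $\mathcal M$. On $R$ this $d$ obeys the Leibniz rule.

We change variables from $(\lambda,\zeta)$ to $(\lambda,b)$, where $\zeta=\lambda^2+2\lambda b$. With subscripts denoting partial derivatives in the new variables,
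$$\partial_\lambda P=P_\lambda-(1+b/\lambda)P_b,\qquad\partial_\zeta P=P_b/2\lambda, \tag{12}$$
$$\partial_\lambda K_0=-3b(\lambda+b),\qquad\partial_\zeta K_0=\tfrac32(\lambda+2b). \tag{13}$$

Fix a rational $s>0$. Give $\lambda$ weight 1, give $b$ and $\tau$ weight $s$, and give elements of $F$ and the $T$-coefficients in $\Omega$ weight 0. The weight of a series is the largest weight of its terms, and the terms of that weight make up its *leading form*. Weights lie in a discrete set. Put
$$\kappa=\min(1,s),\qquad\rho=s+\max(1,s).$$

To distinguish it from $\lambda$, we write $\mu$ for $\partial$ when it occurs in a $T$-coefficient of $\Omega$. Omitting $\omega$, leading forms in $\mathcal M$ then lie in $T[\lambda^{\pm1},b,\tau]$, with $\lambda,b,\tau$ central. The derivations $\partial_x,\partial_y,\partial_t$ raise weights in $\mathcal M$ by $0,s,2s$. They act on leading forms by
$$Y\mapsto\mu Y,\qquad Y\mapsto Y\mu\tau,\qquad Y\mapsto\tfrac34Y\mu\tau^2.$$
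They do not raise weights in $\mathcal A$.

By (12), $\partial_\lambda$ lowers weights by at least $\kappa$, and $\partial_\zeta$ by at least $1+s$. So the $(i,j)$ term in (11) loses weight at least $\kappa i+j$. In particular the leading form of a product is the product of the leading forms. Let $\sigma\in F[\lambda^{\pm1},b]$ be the leading form of $\Phi$.

**Lemma 2.** *For $s\ne1$, $\sigma$ is a monomial. For $s=1$, $\sigma=c\lambda^ib^n(\lambda+b)^m$ with $c\in F$.*

*Proof.* Rewrite (10) as
$$\Phi\circ(\tilde K-K_0)=K_0\circ\Phi-\Phi\circ K_0-\tfrac32\partial\circ u\circ\Phi-\Phi_t. \tag{14}$$
By (13), and because $\rho>1$, the right side has weight at most $\operatorname{wt}\Phi+\rho$. So $\tilde K-K_0$ has weight at most $\rho$. Let $K_1$ be its part of weight $\rho$.

Define $\mathcal E(Y)=Y_t-K\circ Y+Y\circ\tilde K$ on $\mathcal M$. By (10), $\mathcal E$ preserves $\Phi\circ\mathcal M$. We have $dK=-\frac32Z$ with $Z=\lambda\,du+\partial_xdu$. Applying $d$ to (10), we find that $H=d\Phi$ satisfies
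$$\mathcal E(H)\equiv S\pmod{\Phi\circ\mathcal M},\qquad S=\tfrac32(\Phi\circ Z-Z\circ\Phi). \tag{15}$$
We compute the top parts of both sides.

By (11) and (13), $\mathcal E$ raises weights by at most $\rho$. On a form $Y$ of weight $r$ it induces the map $\mathcal E_0$ given by the part of weight $r+\rho$ in
$$\tfrac34Y\mu\tau^2-\tfrac32(\lambda+2b)Y\mu\tau+3b(\lambda+b)\mu Y+K_1Y. \tag{16}$$
Expand in descending powers of $\mu$, say $Y=Y_0\mu^e+\cdots$ with $0\ne Y_0\in F[\lambda^{\pm1},b,\tau]$. Then $\mathcal E_0(Y)=\Delta Y_0\mu^{e+1}+\cdots$, where
$$\Delta=\text{the leading form of }\ \tfrac34(\tau-2b)(\tau-2b-2\lambda). \tag{17}$$
For every $s$, $\Delta$ vanishes at $\tau=2b$, and its leading coefficient as a polynomial in $\tau$ is invertible. Since $\sigma$ does not involve $\tau$, $\Delta$ is not a zero divisor modulo $\sigma$.

Call $Y$ *reduced* if its degree in $b$ is less than that of $\sigma$. Every form is congruent modulo $\sigma$ to a reduced one. By what we have just shown, if $Y\neq0$ is reduced then $\Delta Y_0$, and hence $\mathcal E_0(Y)$, is not divisible by $\sigma$.

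The leading form of $du$ is $\mu^N\tau^N$. By (11),
$$S=\tfrac32\left(\partial_\lambda\Phi\cdot\partial_xZ+\partial_\zeta\Phi\cdot\partial_yZ-\Phi_x\,du\right)+\text{terms of weight less than }h,$$
where $h=\operatorname{wt}\Phi+sN+1-\kappa$. So $S$ has weight at most $h$. By (12), its part of weight $h$ is
$$S_0=\tfrac32\tau^NS_1\,\mu^{N+1}+\text{lower powers of }\mu, \tag{18}$$
where $S_1$ is the part of weight $\operatorname{wt}\Phi+1-\kappa$ in $\lambda\sigma_\lambda-(\lambda+b)\sigma_b+\frac12\tau\sigma_b$.

We may change $H$ by elements of $\Phi\circ\mathcal M$ without affecting (15). Suppose $H$ has weight $r>h-\rho$, and change it so that its part $Y$ of weight $r$ is reduced. The part of $\mathcal E(H)-S$ of weight $r+\rho$ is $\mathcal E_0(Y)$, and by (15) it is divisible by $\sigma$. So $Y=0$, and the weight of $H$ has dropped.

After finitely many such steps $H$ has weight at most $h-\rho$, and we may take its part $Y$ of that weight to be reduced. Then $\mathcal E_0(Y)\equiv S_0$ modulo $\sigma$. If $Y\ne0$, comparison of the highest powers of $\mu$ gives $e\le N$. In all cases, the coefficient of $\mu^{N+1}$ shows that $\tau^NS_1$ lies in the ideal generated by $\sigma$ and $\Delta$.

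Now put $\tau=2b$, and use Euler's identity $\lambda\sigma_\lambda\equiv-sb\sigma_b$ modulo $\sigma$. Then $\Delta$ vanishes, and modulo $\sigma$ the form $S_1$ becomes
$$-\lambda\sigma_b\quad(s<1),\qquad-(\lambda+b)\sigma_b\quad(s=1),\qquad-sb\sigma_b\quad(s>1).$$
So $\sigma$ divides $b^{N+1}\sigma_b$ if $s\ne1$, and divides $b^N(\lambda+b)\sigma_b$ if $s=1$. A root of $\sigma$, regarded as a polynomial in $b$, has smaller multiplicity in $\sigma_b$. Hence the only possible roots are $0$ and, when $s=1$, $-\lambda$. ∎

### Recovery of the eigenfunctions

Write $\Phi=\sum_{k\le N}c_k(\lambda)b^k$, and let $o_k$ be the degree of $c_k$ in $\lambda$. The function $\operatorname{wt}\Phi=\max_k(o_k+sk)$ is piecewise linear in $s$, with rational corners. By Lemma 2 its only possible corner with $s>0$ is at $s=1$. Its slope is $n$ on $0<s<1$ and $n+m$ on $s>1$. Taking $s$ large gives
$$n+m=N.$$
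Letting $s\to0$ gives
$$\Phi=\tilde C(b)\lambda^o+\text{lower powers of }\lambda,\qquad\deg\tilde C=n.$$

We now keep track only of powers of $\lambda$. By (12), $\partial_\lambda$ equals $-\partial/\partial b$ plus an operator that lowers the power of $\lambda$, and $\partial_\zeta$ also lowers it. So under (11) the top coefficients multiply as ordinary differential operators, with $b$ standing for $-\partial$.

The only derivatives of $K_0$ that contain a positive power of $\lambda$ are
$$\partial_\lambda K_0=-3b\lambda+\cdots,\qquad\partial_\zeta K_0=\tfrac32\lambda+\cdots,\qquad\partial_\lambda^2K_0=3\lambda+\cdots.$$
So the right side of (14) has degree at most $o+1$ in $\lambda$, and its coefficient of $\lambda^{o+1}$ is
$$\tfrac32\left(\tilde C_y+\tilde C_{xx}-2b\tilde C_x-u\tilde C\right).$$
As a differential operator this is $\frac32(\tilde C_y+B\tilde C-\tilde C\partial^2)$. The left side of (14) shows that it lies in $\tilde C\,F[\partial]$. Passing to the adjoint $C=\tilde C^*$, which has order $n$, we obtain
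$$C_y+CB\in F[\partial]\,C. \tag{19}$$

This is the compatibility condition for the system $C\psi=0$, $\psi_y=B\psi$. The system therefore has solutions $\psi_1,\dots,\psi_n$ with nonzero Wronskian. They are $x$-algebraic over $F$, so they belong to $F$.

The reflection $y\to-y$, $v\to-v$ preserves (1) and replaces $b$ by $-(\lambda+b)$. It therefore exchanges $n$ and $m$. The same argument gives solutions $\chi_1,\dots,\chi_m\in F$ of $\chi_y=-B\chi$ with nonzero Wronskian. By Lemma 1 we have $N$ elements of $F$ that are $x$-independent over $\langle u\rangle$. This is the maximal number, so (6) holds.

It remains to arrange the $t$-equations. Let $F_c\subset F$ consist of the elements killed by $\partial_x$ and $\partial_y$. By Lemma 1 and maximality, the solutions of $\psi_y=B\psi$ in $F$ form a space of dimension exactly $n$ over $F_c$. The same holds for $m$, so $(n,m)$ is determined by $F$.

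By (1), $\partial_t-A$ commutes with $\partial_y-B$. Hence $(\partial_t-A)\psi_i=\sum_jM_{ij}\psi_j$ with $M_{ij}\in F_c$. Changing basis by an invertible matrix $c$ over $F_c$ with $c_t+cM=0$ gives $\psi_{i,t}=A\psi_i$. The $\chi_j$ are treated in the same way.

### The bound on the order

So far we have used only that $\Omega$ is free of rank one. We now use the fact that its generator $dw$ is exact. The first step is modelled on the theory of single input control systems [11], with $y$ as time and $u$ as input.

By (6) and Lemma 1, $\Omega=\Omega_0\oplus R\,du$. Let $r$ be least with $\partial_y^rdw\notin\Omega_0$. The $R\,du$-components of the $\partial_y^kdw$ with $k\ge r$ have strictly increasing degrees, so these forms are independent modulo $\Omega_0$. All the $\partial_y^kdw$ together are a basis of $\Omega$. So those with $k<r$ span $\Omega_0$, and $r=N$.

Suppose $N\ge3$. Then $dw$, $\partial_ydw$ and $\partial_y^2dw$ lie in $\Omega_0$. Write $dw=\pi(p)$. By (8), both $p$ and $p'$ have depth 1, so $p$ has depth 2 by (∗). Thus the $T$-linear map
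$$\ell:\Omega_0\to\Omega,\qquad\ell(\pi(\tilde p))=(\tilde p\,|\,du\,\partial),$$
kills $dw$.

Let $F_0$ be the field generated over $\mathbb C$ by the $\psi_i,\chi_j$ and their $x$-derivatives. We have $\ell(d\psi)=\psi_x\,du$ and $\ell(d\chi)=\partial(\chi\,du)$. So for $c\in F_0$,
$$\ell(dc)=c_x\,du+\text{an $F$-linear combination of }\partial du,\ \partial^2du,\dots. \tag{20}$$

Since $dw\in\Omega_0$, $w$ is $x$-algebraic over $F_0$. Choose a relation $\sum c_\alpha w^\alpha=0$, where the $w^\alpha$ are distinct monomials in $w,w_x,\dots$ and $c_\alpha\in F_0$. Take it with as few terms as possible and with one coefficient equal to 1.

Applying $d$ gives $\sum w^\alpha dc_\alpha\in T\,dw$. Applying $\ell$ and using (20) gives $\sum c_{\alpha,x}w^\alpha=0$. This relation is shorter, so every $c_{\alpha,x}=0$. Then $w$ is $x$-algebraic over $\mathbb C$, which is false. Hence $N\le2$.

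Finally, each variable in the table generates the corresponding field (6). This is clear for $N\le1$. For $N=2$ it follows from the formulas
$$\frac{\psi_{1,x}}{\psi_1}=\frac{q_y-q_{xx}}{2q_x};\qquad\frac{\psi_x}{\psi}=\frac{q_{xx}+q_y}{2q_x},\quad\frac{\chi_x}{\chi}=\frac{q_{xx}-q_y}{2q_x};\qquad\frac{\chi_{1,x}}{\chi_1}=-\frac{q_y+q_{xx}}{2q_x}$$
for the three respective cases. This completes the proof of Theorem 1.

## 4. Extension of the UrKP Formalism

Theorem 1 works up to ordinary differential equations in $x$. For variables that are rational in the eigenfunctions and their derivatives we can be exact.

Let $u$ be a free solution of (1). Let $E_0\ni u,v$ be a differential field, $x$-algebraic over $\langle u\rangle$, whose constants are $\mathbb C$. Let $V_+$ and $V_-$ be complex vector spaces of eigenfunctions and of adjoint eigenfunctions, with bases that stay independent over all constants, and put $V=V_+\oplus V_-$. Subspaces of $V$ will always have the form $U=U_+\oplus U_-$, and $GL(U)$ will mean $GL(U_+)\times GL(U_-)$.

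Write $E_U$ for the differential field generated by $E_0$ and $U$. By Lemma 1, it is the field of rational functions over $E_0$ in the $x$-derivatives of a basis of $U$. Hence its constants are $\mathbb C$, the group $GL(U)$ acts on it, and
$$E_{U_1}\cap E_{U_2}=E_{U_1\cap U_2}. \tag{21}$$

**Theorem 2.** *If $V$ is finite dimensional, every differential field $L$ with $E_0\subset L\subset E_V$ equals $E_U^G$, for a unique subspace $U\subset V$ and a unique algebraic subgroup $G\subset GL(U)$. For any $V$ and any group $\Gamma\subset GL(V)$, the field $E_V^\Gamma$ is the union of the fields $E_U^\Gamma$ over the finite dimensional $\Gamma$-stable subspaces $U$.*

We use two standard facts [12; 13, Appendix D].

- An element outside a differential subfield $L$ is moved by some differential isomorphism over $L$ into an extension field.
- Suppose a field is generated over $L_0$ by a fundamental matrix of a compatible first order linear system, and both fields have constants $\mathbb C$. Then its intermediate differential fields correspond bijectively to the algebraic subgroups of its Galois group.

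*Proof.* Let $U$ be the smallest subspace with $L\subset E_U$. Let $\varphi$ be an isomorphism of $E_U$ over $L$ into an extension field, and let $\mathcal C$ be the constants of that field. We claim that $\mathcal C\varphi(U)=\mathcal CU$.

Put $U_1=\mathcal CU\cap\mathcal C\varphi(U)$. Lemma 1 applies over $E_0\mathcal C$, so (21) holds there too. Since $L\subset E_U\cap E_{\varphi(U)}$, it follows that $L$ lies in the differential field generated by $E_0\mathcal C$ and $U_1$.

Suppose $U_1\ne\mathcal CU$, say in the $+$ component, and let $\psi_i$ be a basis of $U_+$. A nonzero linear form on $\mathcal CU_+$ that vanishes on this component of $U_1$ has values $c_i\in\mathcal C$ at the $\psi_i$, and
$$\sum_ic_i\,\frac{\partial f}{\partial\psi_i^{(k)}}=0\qquad\text{for all }f\in L,\ k\ge0.$$
The fields $E_U$ and $\mathcal C$ are linearly disjoint over $\mathbb C$, so these equations also have a nonzero complex solution. This puts $L$ inside $E_{U'}$ for a smaller subspace $U'$, a contradiction. The claim follows.

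Therefore every such $\varphi$ fixes the monic operators in $\partial$ whose kernels are spanned by $U_+$ and by $U_-$. So $L$ contains the differential field $L_0$ generated by $E_0$ and the coefficients of these operators. Over $L_0$, the field $E_U$ is generated by the two Wronskian matrices, which are fundamental matrices, and its Galois group is $GL(U)$. Thus $L=E_U^G$ for a unique algebraic subgroup $G$.

For any pair $(U,G)$, the subspace $U$ is recovered as the set of elements of $V$ whose components are $x$-algebraic over $E_U^G$. So $U$ is unique as well.

For the last statement, (21) shows that each $f\in E_V$ lies in a smallest $E_U$, with $U$ finite dimensional. If $f$ is $\Gamma$-invariant, this $U$ is $\Gamma$-stable. ∎

We apply this to the UrKP system of [2]. There the unknown is a formal sum $g=\sum_{k\ge0}g_k\partial_y^k$ of $2\times2$ matrices, and the symmetry is $g\to gh$, where $h=\sum h_k(y)\partial_y^k$ has polynomial coefficients.

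Such $h$ are exactly the linear endomorphisms of $\mathbb C[y]^2$, since the $h_k$ are determined successively by the images of $1,y,y^2,\dots$. For $p\in\mathbb C[y]^2$, the first component of $gp$ is an eigenfunction. So for generic $g$, and with $y\in E_0$, the entries of $g$ generate $E_V$ with $V=V_+\cong\mathbb C[y]^2$. The invertible symmetries form the whole of $GL(V)$.

Theorem 2 now gives a general procedure for the invariants of a group $\Gamma$ of symmetries. One finds the finite dimensional $\Gamma$-stable subspaces $U$. For each, one adjoins to $L_0$ the ordinary rational invariants of $\Gamma$ acting on the Wronskian matrix of $U$. Conversely, every finitely generated differential field between $E_0$ and $E_V$ is the fixed field of a group $\{h:hU=U,\ h|_U\in G\}$.

We turn to the uniqueness problem. By (3), with $j=(q_{xx}-q_y)/q_x$,
$$u_x=-\tfrac12\left(j_{xx}-jj_x-j_y\right) \tag{22}$$
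is a local expression in $q$. It is the extended Schwarzian derivative of [2]. It is invariant under
$$q\to q_2/q_1,\qquad q_{i,y}=q_{i,xx}-jq_{i,x}\quad(i=1,2), \tag{23}$$
which is transformation (45) of [2], with $q_1=y+S$ and $q_2=yq+R$ in the notation used there.

**Theorem 3.** *A rational function of $q$ and its $x,y$ derivatives is invariant under (23) if and only if it is a rational function of (22) and its $x,y$ derivatives.*

*Proof.* Only the derivations $\partial_x,\partial_y$ are involved. Let $f$ be invariant. Take $u$ free, and four solutions $\psi_1,\dots,\psi_4$ of $\psi_y=B\psi$ with nonzero Wronskian. Then $q=\psi_2/\psi_1$ is free, because $u_x\in\langle q\rangle$.

The functions $\psi_3/\psi_1$ and $\psi_4/\psi_1$ solve the linear equation in (23). So $f$ takes the same value on $\psi_2/\psi_1$ and on $\psi_4/\psi_3$. By Lemma 1 this value lies in $\langle u\rangle$. Call it $\hat f(u)$.

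Choose $\gamma$ with $\gamma_x=0$ such that $\epsilon=\gamma_y/\gamma$ and its $y$-derivatives are algebraically independent over $\langle u\rangle$. The triple $(u-\epsilon,\gamma\psi_1,\gamma\psi_2)$ also satisfies the hypotheses of Lemma 1. So it obeys the same differential identities as $(u,\psi_1,\psi_2)$, and it has the same $q$. Hence $\hat f(u-\epsilon)=\hat f(u)$.

Therefore $\hat f$ does not depend on $u,u_y,u_{yy},\dots$, which says that $\hat f(u)\in\langle u_x\rangle$. The converse is the invariance of (22). ∎

## Concluding Remarks

Theorem 1 shows that UrKP deserves its name. Up to equivalence, KP, MKP and UrKP are the only scalar equations with a Miura map to KP, and a further Miura map onto UrKP cannot raise the order.

The derivation of (6) needed only that $\Omega$ be free of rank one. It therefore applies also to systems in several unknowns with this property, for any $N$. Such systems are again made of eigenfunctions and adjoint eigenfunctions.

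Two limits of the classification should be noted. It keeps the independent variables fixed, so it does not cover the reciprocal transformations that lead to the $(2+1)$-dimensional Harry Dym equation. Also, Theorem 1 does not separate equations that differ by ordinary differential equations in $x$, and Theorem 2 does so only inside the fields $E_V$. The Hamiltonian treatment of UrKP proposed in [2] is not considered here.
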